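\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\mathsf{rk}}
\newcommand{\gap}{\mathsf{gap}}

\title{Robust Matchings under Preferences: A Short Proof without~Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is \emph{$d$-robust} if it is stable and cannot be made unstable by at most $d$ swaps of adjacent entries in the preference lists. Chen, Skowron, and Sorge (2019) proved that, for $2n$ agents, one can find a $d$-robust matching or rule out its existence in $O(n^4)$ time, and that a socially optimal one can be found in polynomial time. Their proof is a detailed analysis of the rotation poset. We give a short proof that needs no structure theory of stable matchings. A change to the rejection rule of the Gale--Shapley algorithm finds a $d$-robust matching, and does so in $O(n^3)$ time. For the egalitarian cost, a change to the stability inequalities gives a linear program to which a classic rounding argument applies. The preference lists may be incomplete.
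\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \textsc{Stable Marriage}~\cite{GS62} consists of $n$ men and $n$ women, each of whom strictly ranks some members of the other side. A matching is \emph{stable} if no man and woman would both rather be with each other than keep what the matching gives them. A stable matching always exists, but the smallest error in one preference list can destroy its stability.

\paragraph{Robust matchings.}
Chen, Skowron, and Sorge~\cite{CSS} measure such errors in \emph{swaps}, that is, exchanges of two neighboring entries of a list. They call a matching \emph{$d$-robust} if it stays stable however a total budget of $d$ swaps is spent. A $d$-robust matching need not exist. When one does, the Gale--Shapley algorithm may miss it.

\begin{example}\label{ex:intro}
In the following profile, each list starts with the most preferred agent.
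\begin{center}
\begin{tabular}{l@{\qquad\qquad}l}
$u_1\colon w_2\; w_1\; w_3$ & $w_1\colon u_1\; u_3\; u_2$\\
$u_2\colon w_1\; w_2\; w_3$ & $w_2\colon u_2\; u_3\; u_1$\\
$u_3\colon w_3\; w_1\; w_2$ & $w_3\colon u_3\; u_1\; u_2$
\end{tabular}
\end{center}
With the men proposing, the Gale--Shapley algorithm returns $M_1=\{\{u_1,w_2\},\{u_2,w_1\},\{u_3,w_3\}\}$. After one swap at the top of the list of $u_1$, the pair $\{u_1,w_1\}$ blocks $M_1$. In contrast, it takes two swaps to destabilize $M_2=\{\{u_1,w_1\},\{u_2,w_2\},\{u_3,w_3\}\}$; see Example~\ref{ex:run}.
\hfill$\diamond$
\end{example}

The example contains the idea of our proof. Although $u_1$ has his first choice, he is only one swap away from breaking up the pair $\{u_2,w_1\}$. A worse partner for $u_1$ could only make this easier. Hence no $1$-robust matching contains $\{u_2,w_1\}$, and $w_1$ may safely reject $u_2$, \emph{even though she holds no other proposal}. We show that rejections of this kind are all that is needed.

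\paragraph{Our contributions.}
We give a new proof of the main theorem of~\cite[Section~3.4]{CSS}, by which a $d$-robust matching can be found or ruled out in $O(n^4)$ time (Theorem~\ref{thm:main}). The proof consists of a formula for the cost of making a pair block and two short lemmas about a proposal process. It relies on no earlier result, and it improves the running time to $O(n^3)$. We also prove the companion theorem on perfect and egalitarian $d$-robust matchings (Theorem~\ref{thm:opt}), where the only outside result is that linear programs can be solved in polynomial time. Table~\ref{tab:summary} compares the proofs. The hardness results of~\cite{CSS}, on ties and on near stability, are separate theorems that we do not treat.

\begin{table}[t]
\caption{The two approaches to $d$-robust matchings, for $2n$ agents with strict and possibly incomplete preference lists. The number $d$ is part of the input.}\label{tab:summary}
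\centering\small
\smallskip
\begin{tabular}{lll}
\toprule
Social criterion & Chen, Skowron, and Sorge~\cite{CSS} & This paper\\
\midrule
None & $O(n^4)$, rotation digraph & $O(n^3)$, proposals [Thm~\ref{thm:main}]\\
Perfect matching & polynomial, LP over rotations & $O(n^3)$, proposals [Thm~\ref{thm:opt}]\\
Egalitarian cost & polynomial, LP over rotations & polynomial, LP over pairs [Thm~\ref{thm:opt}]\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
We begin with work on robustness. The proof in~\cite{CSS}, which builds on ideas of Mai and Vazirani~\cite{MV18}, is the only earlier proof of these theorems that we know of. It starts from the correspondence between stable matchings and closed sets of rotations~\cite{GI89}. It encodes the nearby profiles by $O(n^4)$ quadruples of agents, attaches up to two rotations to each quadruple, and determines in a seven-part lemma how these rotations constrain a closed set. We retain only the elementary count of swaps in Lemma~\ref{lem:test}. That count appears in~\cite[Section~3.2]{CSS}, and Boehmer and Boehmer~\cite[Observation~1]{BB24} use it to test a given matching.

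Cs\'aji~\cite[Remark~3]{Csaji} treats the variant in which \emph{each list} has its own budget, by a short reduction to the certainly stable matchings of Aziz et al.~\cite{Aziz}. That reduction needs the lists to vary independently, which a shared budget prevents. The two notions differ: one swap each in the lists of $u_3$ and $w_1$ destabilizes the $1$-robust matching $M_2$ above. Gangam, Mai, Raju, and Vazirani~\cite{GMRV} give deferred acceptance algorithms and an integral linear program for stability in several given profiles, provided that on one of the two sides at most one agent changes preferences. For $d$-robustness, any agent on either side may do so.

Next, we credit the techniques that we use. The invariant in Lemma~\ref{lem:invariant} is the one by which Gale and Shapley~\cite{GS62} prove optimality for the proposers, and which Irving~\cite{Irv94} adapted to super-stability. Our loop follows Garg's scheme of advancing a ``forbidden'' man~\cite{Garg20,Garg22}; for $d=0$ it is essentially his version of the Gale--Shapley algorithm. The counting step in Lemma~\ref{lem:final} is the usual argument that all stable matchings match the same agents (see~\cite{GI89}). For $d=0$, our linear program is that of Vande Vate~\cite{VV89} and Rothblum~\cite{Rot92}. Lemma~\ref{lem:tight} is due to Roth, Rothblum, and Vande Vate~\cite{RRV93}, and we claim no novelty for its proof. The rounding by intervals is due to Teo and Sethuraman~\cite{TS98}. Hu and Garg~\cite{HG21} give a related linear description for super-stable matchings. What we add is the rejection rule~\eqref{eq:threat}, the inequalities~\eqref{lp2}, and the proofs that with these the classic arguments capture $d$-robustness exactly.

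\section{Basic Definitions and a Test for Robustness}\label{sec:defs}

Let $U$ be a set of $n$ men and $W$ a set of $n$ women. A \emph{preference profile} gives each agent $x\in U\cup W$ a strictly ordered list of $\ell_x$ agents of the other side. The \emph{rank} $\rk_x(y)$ of an entry $y$ is the number of entries before it. The symbol $\bot$ stands for having no partner, and we set $\rk_x(\bot)=\ell_x$. Agent $x$ \emph{prefers} $y$ to $z$ if $\rk_x(y)<\rk_x(z)$. We let $E$ be the set of pairs $\{u,w\}$ whose members list each other; in this notation, $u$ is always the man.

\paragraph{Matchings and stability.}
A \emph{matching} $M$ is a set of disjoint pairs from $E$. We write $M(x)$ for the partner of $x$, and $M(x)=\bot$ if there is none. A pair $\{u,w\}\in E\setminus M$ \emph{blocks} $M$ if $u$ prefers $w$ to $M(u)$ and $w$ prefers $u$ to $M(w)$. The matching is \emph{stable} if no pair blocks it, and \emph{perfect} if it matches everyone. Its \emph{egalitarian cost} is $\eta(M)=\sum_{x\in U\cup W}\rk_x(M(x))$.

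\subsection{The Robust Matching Problem}

A \emph{swap} exchanges two consecutive entries of one list. In particular, it leaves $E$ unchanged.

\begin{definition}[Robustness~\cite{CSS}]
A matching is \emph{$d$-robust} for a profile $P$ if it is stable in every profile that arises from $P$ by at most $d$ swaps in total.
\end{definition}

\begin{description}\setlength\itemsep{-.2ex}
\item[\normalfont\textsc{Robust Matching}]
\item[\emph{Input:}] A profile $P$ on $n$ men and $n$ women, and an integer $d\ge 0$.
\item[\emph{Task:}] Find a $d$-robust matching for $P$, or report that there is none.
\end{description}

From now on, ranks refer to the input profile $P$.

\subsection{The Cost of Making a Pair Block}

Let $y$ be an entry of the list of $x$, and let $z$ be an entry of that list or $\bot$. Define
\[
\gap_x(y,z)=\max\{0,\ \rk_x(y)-\rk_x(z)\}.
\]
The gap is \emph{monotone}: it does not increase when $z$ is replaced by something that $x$ likes less.

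\begin{lemma}\label{lem:test}
A matching $M$ is $d$-robust if and only if
\begin{equation}\label{eq:test}
\gap_u(w,M(u))+\gap_w(u,M(w))>d\qquad\text{for all }\{u,w\}\in E\setminus M.
\end{equation}
\end{lemma}

\begin{proof}
We claim that, for $y\ne z$, the least number of swaps after which $x$ prefers $y$ to $z$ is $g=\gap_x(y,z)$. This is clear if $x$ already prefers $y$, which includes the case $z=\bot$. Otherwise, moving $y$ forward $g$ times suffices. Conversely, putting $y$ before $z$ reverses the order of $\{y,z\}$ and, for each of the $g-1$ entries $t$ between them, the order of $\{z,t\}$ or of $\{t,y\}$. A swap reverses only one pair, so the claim follows.

The two conditions for $\{u,w\}$ to block concern two different lists. Hence the sum in~\eqref{eq:test} is the least number of swaps after which $\{u,w\}$ blocks $M$.
\end{proof}

Every gap is smaller than $n$, so we may replace $d$ by $\min\{d,2n\}$ and assume that $d\le 2n$.

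\section{Polynomial-Time Algorithms without Rotations}\label{sec:alg}

In Section~\ref{sec:proposals} we solve \textsc{Robust Matching}. In Section~\ref{sec:social} we add the social criteria.

\subsection{Finding a Robust Matching by Proposals}\label{sec:proposals}

The \emph{options} of a man $u$ are the women $w$ with $\{u,w\}\in E$, in his order of preference, followed by~$\bot$. The algorithm keeps a current option $A(u)$ for every man $u$, which we think of as his proposal. Several men may propose to the same woman.

\begin{definition}[Threats]
Let $v$ be a man with $A(v)=w\ne\bot$. A man $u\ne v$ \emph{threatens} $v$ if $\{u,w\}\in E$ and
\begin{equation}\label{eq:threat}
\gap_u(w,A(u))+\gap_w(u,v)\le d.
\end{equation}
\end{definition}

Algorithm~\ref{alg:robust} rejects threatened men, in any order, for as long as there are any.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A profile $P$ and an integer $d\ge 0$.}
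\KwOut{A $d$-robust matching, or ``none''.}
\lForEach{$u\in U$}{$A(u)\leftarrow$ the first option of $u$}
\lWhile{some man $v$ is threatened}{$A(v)\leftarrow$ the next option of $v$}
$M\leftarrow\{\{u,A(u)\}\mid u\in U,\ A(u)\ne\bot\}$\;
\Return $M$ if it satisfies~\eqref{eq:test}, and ``none'' otherwise\;
\caption{Proposals with rejection of threatened men.}\label{alg:robust}
\end{algorithm}

A man at $\bot$ is never threatened, so the loop ends after at most $|E|\le n^2$ iterations. The resulting set $M$ is a matching: if two men propose to the same woman, then the one she prefers threatens the other, because both gaps in~\eqref{eq:threat} are zero.

The first lemma says that no man ever passes his partner in a $d$-robust matching.

\begin{lemma}\label{lem:invariant}
Let $N$ be a $d$-robust matching. Throughout Algorithm~\ref{alg:robust}, every man $u$ satisfies $\rk_u(A(u))\le\rk_u(N(u))$.
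\end{lemma}

\begin{proof}
This holds at the start. Men advance one option at a time, so it can first fail only when a man $v$ with $A(v)=N(v)=w\ne\bot$ advances because some man $u$ threatens him. Then $N(w)=v$ and $\{u,w\}\in E\setminus N$. Just before this step the statement holds for $u$, so monotonicity gives
\[
\gap_u(w,N(u))+\gap_w(u,N(w))\ \le\ \gap_u(w,A(u))+\gap_w(u,v)\ \le\ d.
\]
This contradicts Lemma~\ref{lem:test}.
\end{proof}

When the loop ends, the absence of threats is precisely condition~\eqref{eq:test} for the pairs whose woman is matched. It remains to deal with the unmatched women.

\begin{lemma}\label{lem:final}
If a $d$-robust matching $N$ exists, then the matching $M$ computed by Algorithm~\ref{alg:robust} is $d$-robust and matches the same agents as $N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariant}, every man matched in $N$ is matched in $M$. Moreover, every woman $w$ matched in $M$ is matched in $N$. Otherwise the man $u=M(w)$ has $N(u)\ne w$, so he prefers $w$ to $N(u)$ by the same lemma, and $\{u,w\}$ blocks $N$. Thus $|N|\le|M|\le|N|$, and the two matchings match the same men and the same women.

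Now let $\{u,w\}\in E\setminus M$. If $w$ is matched in $M$, then the inequality in~\eqref{eq:test} holds because $u$ does not threaten $M(w)$. If not, then $M(w)=N(w)=\bot$. In this case $\{u,w\}\notin N$ and $\gap_w(u,\bot)=0$, so monotonicity and Lemma~\ref{lem:test} for $N$ give
\[
\gap_u(w,M(u))\ \ge\ \gap_u(w,N(u))\ >\ d.
\]
Hence $M$ satisfies~\eqref{eq:test}.
\end{proof}

The main theorem follows.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:robust} finds a $d$-robust matching or correctly reports that there is none. For $2n$ agents and any $d$, it can be implemented to run in $O(n^3)$ time.
\end{theorem}

\begin{proof}
A returned matching is $d$-robust by Lemma~\ref{lem:test}, and the answer ``none'' is correct by Lemma~\ref{lem:final}.

After tabulating the ranks in $O(n^2)$ time, we can test in constant time whether $u$ threatens $v$, and we can test~\eqref{eq:test} in $O(n^2)$ time. Testing all pairs of men in each of the at most $n^2$ iterations already gives the bound $O(n^4)$ of~\cite{CSS}. To save a factor of $n$, store the outcome for each ordered pair of men and, for each man, the number of men who threaten him. Whether $u$ threatens $v$ depends only on $A(u)$ and $A(v)$. An iteration therefore needs one scan of the $n$ counters and $2(n-1)$ new tests, which takes $O(n)$ time.
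\end{proof}

By Lemma~\ref{lem:invariant}, the returned matching is moreover the best $d$-robust matching for every man.

\begin{example}\label{ex:run}
Take the profile of Example~\ref{ex:intro} and $d=1$. The initial proposals form $M_1$. Since $\gap_{u_1}(w_1,w_2)+\gap_{w_1}(u_1,u_2)=1+0$, man $u_1$ threatens $u_2$, who advances to $w_2$. There he threatens $u_1$, who advances to $w_1$. The proposals now form $M_2$, for which the sums in~\eqref{eq:test} are as follows.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$\{u_1,w_2\}$&$\{u_1,w_3\}$&$\{u_2,w_1\}$&$\{u_2,w_3\}$&$\{u_3,w_1\}$&$\{u_3,w_2\}$\\
\midrule
$0+2$&$1+1$&$0+2$&$1+2$&$1+1$&$2+1$\\
\bottomrule
\end{tabular}
\end{center}
All sums exceed $1$, so the algorithm returns $M_2$.

The final test cannot be dropped. Suppose that $d=1$, that $u_1$ has the list $w_1\,w_2$, and that $E=\{\{u_1,w_1\},\{u_1,w_2\}\}$. Then nobody is threatened, but one swap makes $u_1$ block with the unmatched woman $w_2$.
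\hfill$\diamond$
\end{example}

\subsection{Perfect and Egalitarian Robust Matchings}\label{sec:social}

Lemma~\ref{lem:final} already settles perfectness. For the egalitarian cost we use a linear program with a variable $f_e$ for each $e\in E$. For an agent $x$ and an integer $k$, let $F_x(k)$ be the sum of $f_{\{x,y\}}$ over all $\{x,y\}\in E$ with $\rk_x(y)<k$. Whenever a pair $e$ is under discussion, we write
\[
e=\{u,w\},\qquad i=\rk_u(w),\qquad j=\rk_w(u).
\]
The constraints are
\begin{alignat}{2}
&f_e\ge 0,\quad F_x(n)\le 1 &\qquad&\text{for all $e\in E$ and $x\in U\cup W$,}\tag{LP1}\label{lp1}\\
&F_u(i-a)+f_e+F_w(j-b)\ge 1 &&\text{for all $e\in E$ and integers $a,b\ge0$ with $a+b\le d$.}\tag{LP2}\label{lp2}
\end{alignat}
Here $a$ and $b$ are the numbers of swaps spent on the lists of $u$ and $w$. Since $d\le 2n$, there are $O(n^4)$ constraints. We call a vector \emph{feasible} if it satisfies all of them.

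\begin{observation}\label{obs:integral}
A matching $M$ is $d$-robust if and only if its incidence vector is feasible.
\end{observation}

\begin{proof}
The vector satisfies~\eqref{lp1}, and it satisfies~\eqref{lp2} for $e\in M$. For $e\notin M$, constraint~\eqref{lp2} fails exactly if $\gap_u(w,M(u))\le a$ and $\gap_w(u,M(w))\le b$. Such $a$ and $b$ with $a+b\le d$ exist exactly if the two gaps sum to at most $d$. Now apply Lemma~\ref{lem:test}.
\end{proof}

The next lemma uses only the classic stability constraints, that is, the case $a=b=0$.

\begin{lemma}[\cite{RRV93}]\label{lem:tight}
If $f$ is feasible and $f_e>0$, then $F_u(i)+f_e+F_w(j)=1$.
\end{lemma}

\begin{proof}
By~\eqref{lp2} and~\eqref{lp1},
\[
\sum_{e\in E}f_e\ \le\ \sum_{e\in E}f_e\bigl(F_u(i)+f_e+F_w(j)\bigr)\ =\ \frac12\sum_{x\in U\cup W}F_x(n)^2\ \le\ \frac12\sum_{x\in U\cup W}F_x(n)\ =\ \sum_{e\in E}f_e.
\]
For the first equality, note that both sides count each square $f_e^2$ once, and each product $f_ef_{e'}$ of two distinct pairs with a common agent once. The two ends of the chain agree, so the first inequality is tight in every term.
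\end{proof}

Following Teo and Sethuraman~\cite{TS98}, we associate with a feasible vector $f$ the intervals and sets
\[
I_e=\bigl[F_u(i),\ F_u(i)+f_e\bigr)\qquad\text{and}\qquad M_\theta=\{e\in E\mid\theta\in I_e\},\quad\theta\in[0,1).
\]

\begin{lemma}\label{lem:round}
If $f$ is feasible, then $M_\theta$ is a $d$-robust matching for every $\theta\in[0,1)$.
\end{lemma}

\begin{proof}
The intervals of a man lie end to end in his order of preference, from $0$ upward. By Lemma~\ref{lem:tight}, every nonempty $I_e$ equals $[1-F_w(j)-f_e,\ 1-F_w(j))$. So the intervals of a woman lie end to end in her order of preference, from $1$ downward. Consequently, $M_\theta$ is a matching. In it, a man $u$ has a partner of rank less than $k$ if and only if $\theta<F_u(k)$, and a woman $w$ has one if and only if $\theta\ge 1-F_w(k)$.

By Observation~\ref{obs:integral}, it suffices to check~\eqref{lp2} for the incidence vector of $M_\theta$. Fix $e$, $a$, and $b$, and suppose that $u$ has no partner of rank less than $i-a$ and $w$ has none of rank less than $j-b$. We must show that $e\in M_\theta$. Our assumption means that
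\begin{equation}\label{eq:between}
F_u(i-a)\ \le\ \theta\ <\ 1-F_w(j-b).
\end{equation}
Since $f$ satisfies~\eqref{lp2}, this forces $f_e>0$. Then~\eqref{lp2} and Lemma~\ref{lem:tight} give
\[
F_u(i-a)+F_w(j-b)\ \ge\ 1-f_e\ =\ F_u(i)+F_w(j).
\]
As $F_u$ and $F_w$ are nondecreasing, $F_u(i-a)=F_u(i)$ and $F_w(j-b)=F_w(j)$. So~\eqref{eq:between} reads $F_u(i)\le\theta<1-F_w(j)=F_u(i)+f_e$, that is, $\theta\in I_e$.
\end{proof}

We are ready to prove the theorem on socially optimal robust matchings.

\begin{theorem}\label{thm:opt}
In $O(n^3)$ time one can find a perfect $d$-robust matching or report that there is none. In polynomial time one can find a $d$-robust matching of minimum egalitarian cost or report that no $d$-robust matching exists.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:final}, a perfect $d$-robust matching exists if and only if Algorithm~\ref{alg:robust} returns a perfect matching.

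For the second statement, let $c_e=(i-\ell_u)+(j-\ell_w)$ and $c(M)=\sum_{e\in M}c_e$. Then $\eta(M)=c(M)+\sum_x\ell_x$, so it suffices to minimize $c(M)$. In polynomial time~\cite{Kha79} we either learn that \eqref{lp1}--\eqref{lp2} is infeasible, or obtain a feasible vector $f$ that minimizes $\sum_e c_ef_e$. In the first case no $d$-robust matching exists, by Observation~\ref{obs:integral}. In the second case, since $I_e\subseteq[0,1)$ has length $f_e$, the same observation gives
\[
\int_0^1c(M_\theta)\,\mathrm{d}\theta\ =\ \sum_{e\in E}c_ef_e\ \le\ c(N)\qquad\text{for every $d$-robust matching $N$.}
\]
By Lemma~\ref{lem:round}, the cheapest $M_\theta$ is therefore an optimal $d$-robust matching. To find it, try $\theta=0$ and the at most $2|E|$ endpoints of the intervals $I_e$ that lie in $[0,1)$.
\end{proof}

\section{Conclusion and Open Questions}

The tractability of \textsc{Robust Matching} rests on one fact: making a pair block does not become more expensive when its man gets a worse partner. This is enough for the argument of Gale and Shapley to go through. Section~\ref{sec:social} shows in addition that every feasible vector is an average of incidence vectors of $d$-robust matchings. Thus \eqref{lp1}--\eqref{lp2} describes the convex hull of these vectors, and any linear cost can take the place of the egalitarian one.

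We leave two questions open. First, can \textsc{Robust Matching} be solved in $O(n^2)$ time when $d$ is part of the input, as it can for $d=0$? Second, Lemma~\ref{lem:test} does not use that the agents form two sides, whereas both algorithms do. Is there an equally short treatment of $d$-robustness for \textsc{Stable Roommates}?

\end{document}
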